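\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmple}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\tE}{\tilde E}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Km}{Km}

\title{Six Lines, K3 Double Planes and Special Divisors of Every Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Picard number of a K3 double plane branched in six lines jumps along a sequence of divisors $D_\Delta$ in moduli. Lombardo, Peters and Sch\"utt described the surfaces on four of these divisors. We treat all $\Delta$. We compute the lattices, find the least degree of a plane curve that accounts for the new class, and characterize $D_\Delta$ by rational curves without any genericity assumption. For Kummer planes this extends Humbert's criterion to every discriminant, with optimal degree.
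\end{abstract}

\section*{Introduction}

By a \emph{configuration} we mean six lines $\ell_1,\dots,\ell_6$ in the complex projective plane, no three of them concurrent. Its \emph{nodes} are the 15 points $P_{ij}=\ell_i\cap\ell_j$. The double plane branched in the lines resolves to a K3 surface $X$. By Matsumoto, Sasaki and Yoshida \cite{MSY}, the periods of these surfaces lie in an arithmetic quotient $\mathbf M$ of the four-dimensional type IV domain of the lattice
\[
T=U^2\perp\qf{-1}^2 .
\]
The space $\mathbf M$ also parametrizes Abelian fourfolds of Weil type.

A very general $X$ has Picard number 16. This number jumps along countably many divisors $D_\Delta\subset\mathbf M$, which, following Hermann \cite{Her}, are indexed by the positive integers $\Delta\not\equiv3\bmod4$. Configurations fill out the complement of $D_2$. Write $X_\Delta$ for the K3 surface at a very general point of $D_\Delta$.

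For $\Delta=1,2,4,6$, Lombardo, Peters and Sch\"utt \cite{LPS} determined the N\'eron--Severi and transcendental lattices of $X_\Delta$. They traced the new class to a conic, a triple point, a line through three nodes and a singular cubic respectively. Their method follows the degeneration of an elliptic fibration, one divisor at a time. The same four divisors appear in Kond\=o's work on Borcherds products \cite{Kon}. Here we deal with all $\Delta$, and with all configurations on $D_\Delta$.

The lattices come from a short computation. For odd $\Delta$ let $Q_\Delta$ have Gram matrix $\left(\begin{smallmatrix}4&2\\2&1-\Delta\end{smallmatrix}\right)$.

\begin{thm*}[=Theorem~\ref{Lattices}]
For even $\Delta$,
\[
\NS(X_\Delta)=U\perp D_8\perp D_6\perp\qf{-\Delta},\qquad T(X_\Delta)=U(2)\perp A_1^2\perp\qf{\Delta}.
\]
For odd $\Delta$,
\[
\NS(X_\Delta)=Q_\Delta\perp D_8\perp D_7,\qquad T(X_\Delta)=U(2)\perp\qf{-4}\perp Q_\Delta(-1).
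\]
\end{thm*}

Our main results concern the curves behind the new classes. A \emph{contact curve} is an irreducible rational plane curve $\Gamma$, other than the $\ell_i$, on whose normalization the sextic $\ell_1\cdots\ell_6$ cuts out twice a divisor. Its \emph{graph} $G(\Gamma)$ has vertices $1,\dots,6$, and has the edge $ij$ when $\Gamma$ has odd multiplicity at $P_{ij}$. A \emph{cut} is the graph of all edges between a subset of the vertices and its complement; the empty graph is a cut. We call $\Gamma$ \emph{essential} if $G(\Gamma)$ is not a cut. For $\Delta\ne2$ put
\begin{equation}\label{eq:d}
d(\Delta)=\Bigl\lceil\sqrt{\Delta/2-1}\,\Bigr\rceil\quad(\Delta\text{ even}),\qquad
d(\Delta)=\bigl\lceil\sqrt{2\Delta}\,\bigr\rceil\quad(\Delta\text{ odd}).
\end{equation}

\begin{thm*}[=Theorem~\ref{Locus}]
A configuration has an essential contact curve of degree at most $d$ if and only if it lies on some $D_\Delta$ with $d(\Delta)\le d$.
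\end{thm*}

On $X_\Delta$ the degree $d(\Delta)$ is optimal among curves of any genus, and the multiplicities of the contact curve at the nodes can be prescribed (Theorem~\ref{MinDegree}). For an arbitrary configuration, of Picard number $\rho$, we complete the generic N\'eron--Severi lattice to $\NS(X)$ by $\rho-16$ smooth rational curves of the least possible degrees (Theorem~\ref{Basis}).

One might hope that the curve of degree $d(\Delta)$ exists, as an irreducible curve carrying the given class, at every point of $D_\Delta$. This is false (Example~\ref{Fails}). A criterion for a single $D_\Delta$ that is valid for all configurations does exist, but it uses curves whose degree is linear in $\Delta$. They are the \emph{monoids}, that is, curves of degree $d$ with a $(d-1)$-fold point at $P_{12}$. The criterion is Theorem~\ref{Monoids}.

The divisor $D_1$ consists of the Kummer planes of genus two Jacobians. Humbert \cite{Hum} recognized Jacobians with real multiplication by such curves, the best known being his conic for discriminant $5$. Birkenhake and Wilhelm \cite{BW} obtained criteria for square discriminants and for those of the form $2d^2+7-2k$ or $2d^2+8-2k$ with $3\le k\le12$. We quote this list from Mistry and Sreekantan \cite{MS}, who derive equations from the criteria and also record the incidences by graphs on six vertices. These discriminants have density zero. Theorem~\ref{Humbert} covers all discriminants and gives the least degree. In \S\ref{ss:question} we also answer the question on Kummer surfaces at the end of \cite{LPS}; this is an application of a theorem of Ma \cite{Ma}.

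The lattice theory we use is that of Wall \cite{Wall} and Nikulin \cite{Nik}. Shimada \cite{Shi} has used it systematically to study splitting curves of double planes. The elliptic fibration of \S\ref{s:monoids}, and the idea of reading its sections as plane curves, come from \cite{LPS}.

\section*{Notation}
\begin{itemize}
\item $U$ is the hyperbolic plane, $\qf a$ is the rank one lattice with Gram matrix $(a)$, and $L(a)$ is $L$ with the form multiplied by $a$.
\item The root lattices $A_k,D_k,E_k$ are negative definite. The context will tell the lattice $D_k$ from the divisor $D_\Delta$.
\item $L^*$ is the dual lattice, and $q_L$ is the discriminant form of an even lattice $L$.
\item Graphs have vertex set $\{1,\dots,6\}$, and $|G|$ is the number of edges. Graphs are added modulo $2$.
\item A graph is \emph{$\Delta$-admissible} if it is not a cut, and its complement is a cut exactly when $\Delta$ is odd.
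\end{itemize}

\section{The Divisors and Their Lattices}

\subsection{Invariants of Vectors}

Write $\qf{-,-}$ for the form on $T$ and put $n(v)=-\qf{v,v}$. A vector $v$ is \emph{characteristic} if $\qf{v,w}\equiv\qf{w,w}\bmod2$ for all $w\in T$, and \emph{ordinary} otherwise. The characteristic vectors form one coset of $2T$ and have $n(v)\equiv2\bmod8$. For primitive $v$ with $n(v)>0$ put
\[
\Delta(v)=n(v)/2\quad(v\text{ characteristic}),\qquad \Delta(v)=2n(v)\quad(v\text{ ordinary}).
\]
Thus $\Delta(v)$ is odd exactly when $v$ is characteristic. We set $n(\Delta)=2\Delta$ for odd $\Delta$, and $n(\Delta)=\Delta/2$ for even $\Delta$. Then $d(\Delta)$ is the least positive integer with
\begin{equation}\label{eq:d2}
d^2\ge n(\Delta)-1\quad(\Delta\text{ even}),\qquad d^2\ge n(\Delta)\quad(\Delta\text{ odd}).
\end{equation}

By Wall's theorem \cite{Wall}, the primitive vectors with a given invariant $\Delta$ form one orbit under $\mathrm O(T)$. The divisor $D_\Delta$ is the image in $\mathbf M$ of the hyperplanes orthogonal to them; see \cite[\S1.4, \S2.3]{LPS}.

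\subsection{The Generic Surface on $D_\Delta$}

\begin{thm}\label{Lattices}
For even $\Delta$ we have $\NS(X_\Delta)=U\perp D_8\perp D_6\perp\qf{-\Delta}$ and $T(X_\Delta)=U(2)\perp A_1^2\perp\qf\Delta$. For odd $\Delta$ we have $\NS(X_\Delta)=Q_\Delta\perp D_8\perp D_7$ and $T(X_\Delta)=U(2)\perp\qf{-4}\perp Q_\Delta(-1)$.
\end{thm}

\begin{proof}
We have $T(X_\Delta)=v^\perp(2)$ for any primitive $v$ with $\Delta(v)=\Delta$. Put $n=n(\Delta)$.

Let $\Delta$ be even. If $n$ is even, take $v=(1,-n/2)$ in the first copy of $U$. If $n$ is odd, write $T\cong(\qf1\perp\qf{-1})\perp U\perp\qf{-1}^2$ and take $v=(\frac{n-1}2,\frac{n+1}2)$ in the first summand. In both cases $v$ is primitive and ordinary, and $v^\perp=\qf n\perp U\perp\qf{-1}^2$.

Let $\Delta$ be odd, and take $v=(2,\frac{1-\Delta}2,0,0,1,1)$ in the standard basis of $T$. Then $v^\perp$ contains the second copy of $U$ and the vectors
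\[
(0,0,0,0,1,-1),\qquad(0,1,0,0,1,1),\qquad(-1,\tfrac{1-\Delta}4,0,0,0,0).
\]
These three span $\qf{-2}\perp Q_\Delta(-\frac12)$. Its determinant is $\pm2\Delta=\pm n(v)$, so together with $U$ it is all of $v^\perp$. This gives $T(X_\Delta)$.

The lattices $D_8,D_6,D_7$ have discriminant forms opposite to those of $U(2)$, $A_1^2$, $\qf{-4}$ respectively, and $q_{L(-1)}=-q_L$. So the lattice claimed to be $\NS(X_\Delta)$ is even, of signature $(1,16)$, with discriminant form $-q_{T(X_\Delta)}$. An even indefinite lattice of rank at least $3$ is determined by these invariants when its rank exceeds the length of its discriminant group by at least $2$ \cite[Cor.~1.13.3]{Nik}. Here the rank is $17$ and the length is at most $5$.
\end{proof}

\section{The Double Plane and Graphs on Six Vertices}

\subsection{Invariant and Anti-invariant Classes}

Fix a configuration. Let $Y$ be the blow-up of $\PP^2$ in the nodes, with line class $H$, exceptional curves $E_{ij}$, and strict transforms $L_i=H-\sum_jE_{ij}$ of the lines. The $L_i$ are disjoint, and $\pi:X\to Y$ is the double cover branched in their union. Call its involution $\iota$. Put
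\[
h=\pi^*H,\qquad \tE_{ij}=\pi^*E_{ij},\qquad 2R_i=\pi^*L_i .
\]
The \emph{degree} of a class $c$ on $X$ is $c\cdot h$. The class $h$ is nef. The irreducible curves of degree $0$ are the $\tE_{ij}$, which are disjoint $(-2)$-curves.

Let $S$ be spanned by $\pi^*\Pic Y$ and the $R_i$. The only relation among the $L_i$ in $\Pic Y/2\Pic Y$ is $\sum L_i=0$, so $S$ has discriminant $\pm2^{16}/2^{10}=\pm2^6$. For a very general configuration, $\NS(X)$ has rank 16 and $T(X)\cong T(2)$ (\cite{MSY}, \cite[\S3.2]{LPS}). There $S=\NS(X)$, by comparison of discriminants. The space of configurations is connected, so for every configuration $S$ is primitive and $S^\perp\cong T(2)$. We identify the group $S^\perp$ with $T$, so that $v\cdot w=2\qf{v,w}$. As $b_2(Y)=16$, the involution acts as $-1$ on $S^\perp$.

For $c\in H^2(X,\Z)$ put $c^-=c-\iota c\in T$. Then $2c=\pi^*\pi_*c+c^-$, and hence
\begin{equation}\label{eq:prod}
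2\,c_1\cdot c_2=\pi_*c_1\cdot\pi_*c_2+\qf{c_1^-,c_2^-}.
\end{equation}
Define
\[
\mathcal P=\{x\in\Pic Y\mid x\cdot L_i\text{ even for all }i\},\qquad
\cG=\mathcal P\big/\bigl(2\Pic Y+\textstyle\sum\Z L_i\bigr).
\]

\begin{lemma}\label{Glue}
There is a surjection $\gamma:T\to\cG$ with kernel $2T$ and the following properties.
\begin{enumerate}
\item For $x\in\Pic Y$ and $v\in T$, the class $\frac12(\pi^*x+v)$ is integral if and only if $x\in\mathcal P$ and $[x]=\gamma(v)$. In that case $n(v)\equiv x^2\bmod4$.
\item The vector $v$ is characteristic if and only if $\gamma(v)=[K_Y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Pic Y$ and $T$ are unimodular, the duals of $S$ and $S^\perp$ are $\frac12\pi^*\mathcal P$ and $\frac12T$. So their discriminant groups are $\cG$ and $T/2T$. The unimodular lattice $H^2(X,\Z)$ is obtained by gluing $S$ and $S^\perp$ along an isomorphism of these groups, and this defines $\gamma$. The congruence follows from \eqref{eq:prod}, because $H^2(X,\Z)$ is even.

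The class $K_Y$ lies in $\mathcal P$, and $K_Y\cdot x\equiv x^2\bmod 2$ for all $x$. By \eqref{eq:prod}, a vector $v$ with $\gamma(v)=[K_Y]$ is therefore characteristic. There is only one characteristic coset.
\end{proof}

Put $V=S^\perp\cap\NS(X)$. It is a primitive negative definite sublattice of $T$, and $T(X)=V^\perp(2)$. By Lemma~\ref{Glue} and the Lefschetz $(1,1)$ theorem, $c\mapsto c^-$ gives an exact sequence
\begin{equation}\label{eq:seq}
0\to S\to\NS(X)\to V\to0 .
\end{equation}
The configuration lies on $D_\Delta$ exactly when $V$ contains a primitive vector with invariant $\Delta$.

Every nonzero $v\in V$ has $n(v)\ge2$. Otherwise $v$ would be a $(-2)$-class of degree $0$, so that $\pm v$ would be a sum of curves $\tE_{ij}$ and would lie in $S$.

\subsection{Graphs}

To $x=dH-\sum m_{ij}E_{ij}$ attach the graph $G$ of all $ij$ with $m_{ij}$ odd. Then $x\in\mathcal P$ exactly when all valences of $G$ are congruent to $d$ modulo $2$. In this case $G$ determines $x$ modulo $2$, and
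\[
x^2\equiv d^2-|G|\bmod4 .
\]
Adding $L_i$ to $x$ is Seidel's \emph{switching} at $i$, which adds the five edges at $i$ to $G$. So $\cG$ is the group of graphs whose valences all have the same parity, taken modulo cuts. The class $[K_Y]$ consists of the complements of cuts. We call a class \emph{ordinary} if it is neither $0$ nor $[K_Y]$.

\begin{lemma}\label{Graphs}
Two ordinary classes with the same value of $x^2\bmod4$ differ by a permutation of the vertices. For each parity of $d$, an ordinary class contains a graph with $3\le|G|\le6$, and $[K_Y]$ contains a graph with $6\le|G|\le7$.
\end{lemma}

\begin{proof}
Switching at the neighbours of vertex $6$ isolates that vertex. What remains is a graph on five vertices with even valences. Up to isomorphism it is one of the following: the empty graph, a cycle of length $3$, $4$ or $5$, two triangles with a common vertex, the complete graph with a triangle removed, or the complete graph. The last lies in $[K_Y]$. The one before it becomes a triangle on switching at its two vertices of valence $4$.

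So every ordinary class is, up to permutation, in one of the first four rows below. These rows have different values of $x^2\bmod4$. The right column arises from the middle one by switching at $1$.
\begin{center}
\begin{tabular}{c|l|l}
$x^2\bmod4$&$d$ even&$d$ odd\\\hline
$1$&$12,13,23$&$14,15,16,23$\\
$0$&$12,23,34,14$&$13,15,16,23,34$\\
$3$&$12,23,34,45,15$&$13,14,16,23,34,45$\\
$2$&$12,13,23,14,15,45$&$16,23,45$\\\hline
$[K_Y]$&$12,13,23,45,46,56$&$14,15,16,23,45,46,56$
\end{tabular}
\end{center}
The bounds on $|G|$ can be read off from the table.
\end{proof}

\subsection{Types}

Let $\Delta\ne2$ and $d=d(\Delta)$. A \emph{$\Delta$-type} is a family $m=(m_{ij})_{i<j}$ of non-negative integers such that
\begin{itemize}
\item $\sum m_{ij}^2=d^2+4-n(\Delta)$;
\item the graph of odd entries is $\Delta$-admissible, with all valences congruent to $d$ modulo $2$.
\end{itemize}
Then $x_m=dH-\sum m_{ij}E_{ij}$ lies in $\mathcal P$, and $x_m^2=n(\Delta)-4$.

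\begin{lemma}\label{Types}
For every $\Delta\ne2$ there is a $\Delta$-type. If $m$ is a $\Delta$-type and $v$ is primitive with $\Delta(v)=\Delta$, then $[x_m]=\gamma(v)$ after permuting the indices of $m$.
\end{lemma}

\begin{proof}
Choose a graph $G$ in the class $\gamma(v)$ as in Lemma~\ref{Graphs}, for the parity of $d$. The integer $q=d^2+4-n(\Delta)-|G|$ is divisible by $4$, by Lemma~\ref{Glue}. By \eqref{eq:d2} it is at least $-3$, so $q\ge0$. By Lagrange's theorem, $q=\sum_{i=1}^4(2a_i)^2$ with $a_i\ge0$. Put multiplicity $1$ on the edges of $G$, put $2a_1,\dots,2a_4$ on four of the at least eight non-edges, and put $0$ elsewhere. This is a $\Delta$-type.

For the second claim, if $\Delta$ is odd then both classes equal $[K_Y]$. If $\Delta$ is even, both are ordinary with square $n(\Delta)$ modulo $4$, and Lemma~\ref{Graphs} applies.
\end{proof}

\section{Special Curves of Least Degree}

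\subsection{The Results}

Let $\Gamma$ be a plane rational curve other than the $\ell_i$. It is a contact curve exactly when the function $\ell_1\cdots\ell_6/\ell_1^6$ is a square on it, that is, when it lifts to two curves $C$ and $\iota C$ on $X$. Then $\pi_*C=dH-\sum m_{ij}E_{ij}$, where $d$ is the degree of $\Gamma$ and $m_{ij}$ is its multiplicity at $P_{ij}$. In particular $\gamma(C^-)=[G(\Gamma)]$.

\begin{thm}\label{Locus}
For every configuration and every $d\ge1$ the following are equivalent.
\begin{enumerate}
\item The configuration lies on some $D_\Delta$ with $d(\Delta)\le d$; that is, $\Delta$ is even and at most $2d^2+2$, or $\Delta$ is odd and at most $d^2/2$.
\item There is an essential contact curve of degree at most $d$.
\item There is an irreducible curve on $X$ of degree at most $d$ whose class is not in $S$.
\end{enumerate}
\end{thm}

\begin{thm}\label{MinDegree}
Let $\Delta\ne2$ and let $m$ be any $\Delta$-type.
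\begin{enumerate}
\item Suppose that a configuration lies on $D_\Delta$, and on no $D_{\Delta'}$ with $d(\Delta')<d(\Delta)$. Then $d(\Delta)$ is the least degree of an irreducible curve on $X$ with class outside $S$. After renumbering the lines, there is a contact curve of degree $d(\Delta)$ with multiplicity $m_{ij}$ at $P_{ij}$, whose two lifts are smooth.
\item Any configuration with a contact curve of this degree and these multiplicities lies on some $D_{\Delta'}$ with $\Delta'\le\Delta$ and $\Delta'\equiv\Delta\bmod2$.
\end{enumerate}
\end{thm}

For the third result let $r=\rho(X)-16$ be the rank of $V$. Choose $v_1,\dots,v_r\in V$ in turn, so that $n(v_k)$ is minimal among the vectors outside the rational span of $v_1,\dots,v_{k-1}$. Among these minimal vectors take an ordinary one if there is one. Each $v_k$ is primitive; put $d_k=d(\Delta(v_k))$.

\begin{thm}\label{Basis}
For every configuration there are smooth rational curves $C_k$ of degree $d_k$, with $C_k^-=v_k$, such that
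\[
\NS(X)=S\oplus\Z C_1\oplus\dots\oplus\Z C_r
\]
as groups. Among any $k$ irreducible curves that are linearly independent modulo $S$, one has degree at least $d_k$.
\end{thm}

\subsection{A Lower Bound}

Let $C\subset X$ be an irreducible curve with $\pi_*C=dH-\sum m_{ij}E_{ij}$. Adjunction and \eqref{eq:prod} give
\begin{equation}\label{eq:norm}
n(C^-)=d^2+4-\sum m_{ij}^2-4p_a(C).
\end{equation}

\begin{lemma}\label{Lower}
If $C^-=tv$ with $v$ primitive and $t\ge1$, then $d\ge d(\Delta(v))$.
\end{lemma}

\begin{proof}
Since $C\notin S$, we have $d\ge1$. We check \eqref{eq:d2}. Let $G$ be the graph of $\pi_*C$. By \eqref{eq:norm}, $t^2n(v)\le d^2+4-|G|$.

If $t$ is even, then $d^2\ge4n(v)-4\ge n(v)$, because $n(v)\ge2$.

If $t$ is odd, then $[G]=\gamma(v)\ne0$, so $G$ is not empty. If its valences are even, it contains a cycle. If they are odd, it has no isolated vertex. Either way $|G|\ge3$, and so $d^2\ge n(v)-1$. If moreover $v$ is characteristic, then $G$ is a disjoint union of complete graphs on $a$ and $6-a$ vertices. So $|G|\ge6$ and $d^2\ge n(v)+2$.
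\end{proof}

\subsection{Existence}

A $(-2)$-class need not be represented by an irreducible curve. In the least degree, however, Lemma~\ref{Lower} leaves no room for a decomposition.

\begin{prop}\label{Exist}
Let $V'\subsetneq V$ be a subgroup. Among the primitive vectors of $V$ outside $V'$, let $v$ be one for which $d=d(\Delta(v))$ is least.
\begin{enumerate}
\item Every irreducible curve $C$ with $C^-\notin V'$ has degree at least $d$.
\item For every $\Delta(v)$-type $m$ with $[x_m]=\gamma(v)$, there is a smooth rational curve $C$ with $C^-=v$ and $\pi_*C=x_m$. Its image in $\PP^2$ is an essential contact curve of degree $d$ with multiplicities $m_{ij}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $C^-=tv_0$ with $v_0$ primitive. Then $v_0\notin V'$, and Lemma~\ref{Lower} applies.

(2) The class $c=\frac12(\pi^*x_m+v)$ lies in $\NS(X)$, by Lemma~\ref{Glue}. It satisfies
\[
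c^2=\tfrac12\bigl(x_m^2-n(v)\bigr)=-2,\qquad c\cdot h=d>0,\qquad c\cdot\tE_{ij}=m_{ij}.
\]
By Riemann--Roch, $c$ is effective. Write it as a sum of irreducible curves, with repetitions allowed. Since $c^-=v\notin V'$, some summand $C$ has $C^-\notin V'$. By (1), this summand has degree at least $d$, so all the others have degree $0$. Hence $C=c-\sum a_{ij}\tE_{ij}$ with $a_{ij}\ge0$, and
\[
C^2=-2-2\sum a_{ij}(a_{ij}+m_{ij}).
\]
As $C^2\ge-2$ and $m_{ij}\ge0$, all $a_{ij}$ vanish. So $C$ has class $c$ and is a smooth rational curve.

Since $v\ne0$, we have $C\ne\iota C$. The image of $C$ in the plane is therefore a contact curve. It is essential because $\gamma(v)\ne0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{Locus}, \ref{MinDegree} and \ref{Basis}}

\begin{proof}[Proof of Theorem~\ref{Locus}]
Proposition~\ref{Exist} with $V'=0$, together with Lemma~\ref{Types}, shows that (1) implies (2). A lift $C$ of an essential contact curve has $\gamma(C^-)\ne0$, so (2) implies (3). By Lemma~\ref{Lower}, (3) implies (1).
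\end{proof}

\begin{proof}[Proof of Theorem~\ref{MinDegree}]
Part (1) is Proposition~\ref{Exist} with $V'=0$, together with Lemma~\ref{Types}.

For (2), let $C$ be a lift of the curve. Its graph is $\Delta$-admissible. So $C^-=tv$ with $t$ odd and $v$ primitive, and $v$ is characteristic exactly when $\Delta$ is odd. By \eqref{eq:norm}, $t^2n(v)=n(\Delta)-4p_a(C)\le n(\Delta)$. Take $\Delta'=\Delta(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Basis}]
Let $V_k$ be the intersection of $V$ with the rational span of $v_1,\dots,v_{k-1}$, and let $v\in V$ be primitive and outside $V_k$. We claim that $d(\Delta(v))\ge d_k$. If $n(v)>n(v_k)$, this holds because $d(\Delta(v))^2\ge n(v)-1\ge n(v_k)$. If $n(v)=n(v_k)$, it holds by our preference for ordinary vectors.

So Proposition~\ref{Exist} applies to $V_k$ and $v_k$. With Lemma~\ref{Types} it gives the curve $C_k$. It also gives the last assertion, since $V_k$ has rank $k-1$.

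By \eqref{eq:seq} it remains to show that the $v_k$ generate $V$. We use the classical argument on successive minima in rank at most four. Suppose $w\in V$ is not in $\sum\Z v_i$. Let $v_i^*$ be the Gram--Schmidt orthogonalization of the $v_i$. After subtracting an element of $\sum\Z v_i$, we have $w=\sum_{i\le k}\alpha_iv_i^*$ with $|\alpha_i|\le\frac12$ and $\alpha_k\ne0$. Then
\[
n(v_k)\le n(w)\le\tfrac14\sum_{i\le k}n(v_i^*)\le\tfrac k4\,n(v_k).
\]
Since $r\le4$, this forces $k=4$ and equality throughout. So the $v_i$ are orthogonal and of equal norm, and $w=\frac12\sum\pm v_i$. This holds for every such $w$, and hence $V\cong D_4(t)$ for an integer $t\ge1$.

The lattice $V^\perp\subset T$ is positive definite of rank two, and has the same discriminant group as $V$. That group is thus generated by two elements, which forces $t=1$ and $V^\perp\cong\qf2^2$. The discriminant bilinear forms of $V$ and $V^\perp$ must be opposite. But $b(x,x)$ vanishes identically for $D_4$ and does not for $\qf2^2$. This is a contradiction.
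\end{proof}

\subsection{Small Values of $\Delta$}

The table lists one type for each $\Delta$ shown. The remaining intersections of the curve with the lines are tangencies.
\begin{center}
\begin{tabular}{c|c|l}
$\Delta$&$d(\Delta)$&incidence with the nodes\\\hline
$4$&$1$&through $P_{12},P_{34},P_{56}$\\
$1$&$2$&through $P_{12},P_{13},P_{23},P_{45},P_{46},P_{56}$\\
$6$&$2$&through $P_{12},P_{23},P_{34},P_{45},P_{15}$\\
$8$&$2$&through $P_{12},P_{23},P_{34},P_{14}$\\
$10$&$2$&through $P_{12},P_{13},P_{23}$\\
$12$&$3$&through $P_{12},P_{34},P_{56}$, double at $P_{13}$\\
$14,16,18,20$&$3$&through $6,5,4,3$ nodes respectively\\
$5$&$4$&the nodes listed for $\Delta=1$, double at $P_{14}$
\end{tabular}
\end{center}
In particular, on $D_6$ a conic can replace the cubic of \cite{LPS}.

\begin{exmple}\label{Fails}
The hypothesis in Theorem~\ref{MinDegree}(1) cannot be dropped. Fix $\ell_3,\dots,\ell_6$, let $P_{12}$ be the intersection of two diagonals $\lambda_1,\lambda_2$ of this quadrilateral, and let $\ell_1,\ell_2$ be very general lines through it. Each $\lambda_j$ has two lifts $\lambda_j',\lambda_j''$. The vectors $w_j=\lambda_j'-\lambda_j''$ are ordinary and orthogonal, with $n(w_j)=2$.

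The family has two moduli, so $V$ has rank two. The only proper integral overlattice of $\Z w_1\perp\Z w_2$ contains a vector with $n=1$. Hence $V=\Z w_1\perp\Z w_2$.

The vectors with invariant $20$ are $\pm2w_1\pm w_2$ and $\pm w_1\pm2w_2$. So the configuration lies on $D_{20}$, and $d(20)=3$. But an irreducible curve $C$ with $C^-=\pm2w_1\pm w_2$ has degree at least
\[
C\cdot(\lambda_1'+\lambda_1'')\ge|C\cdot\lambda_1'-C\cdot\lambda_1''|=|\qf{C^-,w_1}|=4,
\]
and the same holds with the indices exchanged.
\end{exmple}

\section{An Elliptic Fibration and an Exact Criterion}\label{s:monoids}

\subsection{Monoids}

A \emph{contact monoid} is a contact curve $\Gamma$ of some degree $d\ge1$ with multiplicity $d-1$ at $P_{12}$. Let $e(\Gamma)$ be the number of other nodes on it, and put
\[
n(\Gamma)=2d+3-e(\Gamma).
\]
Let $\lambda_1,\dots,\lambda_s$ be the lines through $P_{12}$, other than $\ell_1$ and $\ell_2$, that contain three nodes. We have $s\le3$, and $s=0$ off $D_4$. Put $b_j=0$ if $\Gamma$ passes through a node on $\lambda_j$ other than $P_{12}$, and $b_j=1$ otherwise. We also allow the symbol $\Gamma=\emptyset$, with $n(\emptyset)=0$, empty graph and all $b_j=0$. For $k\in\Z^s$ define
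\[
n(\Gamma,k)=n(\Gamma)+2\sum_jk_j(k_j+b_j),\qquad G(\Gamma,k)=G(\Gamma)+\sum_jk_jG(\lambda_j).
\]
Let $\nu(\Delta)$ count the pairs $(\Gamma,k)$ for which $n(\Gamma,k)=n(\Delta)$ and $G(\Gamma,k)$ is $\Delta$-admissible. Pairs with $\Gamma=\emptyset$ are counted twice.

Thus for $s=0$, the number $\nu(\Delta)$ counts the contact monoids that have a $\Delta$-admissible graph and pass through $2d+3-n(\Delta)$ further nodes.

\begin{thm}\label{Monoids}
For every configuration and every $\Delta$, the number $\nu(\Delta)$ is finite. The number of primitive vectors in $V$ with invariant $\Delta$ is
\[
\frac12\sum_{t\text{ odd},\ t^2\mid\Delta}\mu(t)\,\nu(\Delta/t^2),
\]
where $\mu$ is the M\"obius function. The configuration lies on $D_\Delta$ if and only if this sum is positive. In particular, if $\Delta$ has no odd square factor other than $1$, it lies on $D_\Delta$ if and only if $\nu(\Delta)>0$.
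\end{thm}

\subsection{Proof of Theorem~\ref{Monoids}}

\subsubsection{The fibres}

The lines through $P_{12}$ induce an elliptic fibration on $X$ with fibre class $f=\pi^*(H-E_{12})$. The curves $R_3,\dots,R_6$ are sections. Since $\iota$ preserves every fibre, an $\iota$-invariant section is fixed pointwise, and so it is one of these four.

The curves $R_1$, $R_2$ and $\tE_{ij}$ with $ij\ne12$ are $\iota$-invariant fibre components. Any other component lies over a line $\lambda\ne\ell_1,\ell_2$ through $P_{12}$. Such a line contains $0$, $1$ or $2$ further nodes. Its strict transform then meets the branch curve transversally in $4$, $2$ or $0$ points respectively. In the first two cases its preimage is irreducible, hence invariant. In the last case $\lambda$ is some $\lambda_j$, and the fibre is the sum of its two lifts $\lambda_j',\lambda_j''$ and two exceptional curves.

Put $w_j=\lambda_j'-\lambda_j''$. These vectors are mutually orthogonal, with $n(w_j)=2$ and $\gamma(w_j)=[G(\lambda_j)]$.

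\subsubsection{The sections}

Let $\mathrm{Triv}\subset\NS(X)$ be spanned by $R_3$ and the fibre components. By Shioda's theorem, the sections form a set of representatives for $\NS(X)/\mathrm{Triv}$ \cite[Thm.~6.3]{SS}. The map $c\mapsto c^-$ sends $\mathrm{Triv}$ onto $\sum\Z w_j$. By \eqref{eq:seq} it induces a surjective homomorphism $\NS(X)/\mathrm{Triv}\to V/\sum\Z w_j$. As the $w_j$ are linearly independent, the map
\[
\Phi:\{\text{sections}\}\times\Z^s\to V,\qquad\Phi(C,k)=C^-+\sum k_jw_j
\]
is surjective, and all its fibres have the same cardinality.

A curve $C$ is a section exactly when $C\cdot f=d-m_{12}=1$. So the non-invariant sections are the lifts of the contact monoids, two for each. Let $C$ lift $\Gamma$. For $ij\ne12$ we have $m_{ij}\in\{0,1\}$, because $\tE_{ij}$ lies in a fibre. Then \eqref{eq:norm} gives
\[
n(C^-)=d^2+4-(d-1)^2-e(\Gamma)=n(\Gamma).
\]
This is positive, since the distinct $(-2)$-curves $C$ and $\iota C$ have distinct classes.

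The section $C$ meets exactly one of the four components of the fibre over $\lambda_j$. So $\qf{C^-,w_j}=C\cdot\lambda_j'-C\cdot\lambda_j''=\pm b_j$. After changing the signs of some $k_j$, in a way that depends only on $C$, we obtain
\begin{equation}\label{eq:Phi}
n(\Phi(C,k))=n(\Gamma,k),\qquad\gamma(\Phi(C,k))=[G(\Gamma,k)].
\end{equation}
For the four invariant sections the same formulas hold with $\Gamma=\emptyset$.

\subsubsection{The count}

We always have $k_j(k_j+b_j)\ge0$. By \eqref{eq:Phi}, $\Phi(C,k)=0$ therefore holds only if $C$ is invariant and $k=0$. So every fibre of $\Phi$ has four elements.

Let $A$ be the set of $v\in V$ outside $2V$ that have $n(v)=n(\Delta)$ and are characteristic exactly when $\Delta$ is odd. It is finite, since $V$ is definite. By \eqref{eq:Phi}, $\Phi^{-1}(A)$ has $2\nu(\Delta)$ elements. Hence $\nu(\Delta)=2|A|$.

Each element of $A$ is uniquely $tv_0$, with $t>0$ odd and $v_0$ primitive of invariant $\Delta/t^2$, and all such multiples lie in $A$. M\"obius inversion finishes the proof.\qed

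\begin{rmk}
Linear growth of the degree is unavoidable if one wants curves that become smooth on $Y$. For such a contact curve of degree $d\ge3$ we have $\sum m_{ij}(m_{ij}-1)=(d-1)(d-2)$ and $m_{ij}\le d-1$. So $\sum m_{ij}\ge d-1$. Then \eqref{eq:norm} gives $n(C^-)=3d+2-\sum m_{ij}\le2d+3$.
\end{rmk}

\section{Kummer Surfaces}

\subsection{Humbert Surfaces}

Let $(J,\theta)$ be the Jacobian of a smooth curve of genus two. Then $\Km(J)$ is the K3 surface of a configuration tangent to a conic, the \emph{Kummer plane} of $J$. These configurations form $D_1$ (\cite[\S0.19]{MSY}, \cite{LPS}).

The Humbert form $\delta(D)=(D\cdot\theta)^2-2D^2$ is positive definite on $\NS(J)/\Z\theta$, and its values are congruent to $0$ or $1$ modulo $4$. The Jacobian lies on the Humbert surface $H_\delta$ exactly when this form represents $\delta$ primitively \cite{Kani}.

For very general $J$ we have $V=\Z u$ with $\Delta(u)=1$. The Kummer construction then gives a Hodge isometry $\theta^\perp\cong u^\perp\subset T$, since both sides equal $T(X)(\frac12)$. It is defined in families, so by parallel transport we have such a vector $u\in V$ and such an isometry for every $J$.

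By unimodularity, orthogonal projection identifies $H^2(J,\Z)/\Z\theta$ with $(\theta^\perp)^*$, and $T/\Z u$ with $(u^\perp)^*$. Taking classes of type $(1,1)$ gives $\NS(J)/\Z\theta\cong V/\Z u$. The Humbert form is $-2$ times the square of the projection. So on $V/\Z u$ it reads
\begin{equation}\label{eq:humbert}
\delta(v)=2n(v)-\qf{v,u}^2 .
\end{equation}

\begin{thm}\label{Humbert}
Let $\delta\ge4$ be congruent to $0$ or $1$ modulo $4$. Put $\Delta=2\lceil\delta/2\rceil$ and $d=d(\Delta)$, and fix a $\Delta$-type $m$. Suppose that $J$ lies on no $H_{\delta'}$ with $\delta'<\delta$.

Then $J$ lies on $H_\delta$ if and only if, after renumbering the lines, its Kummer plane has a contact curve of degree $d$ with multiplicities $m_{ij}$ at the nodes. Moreover, every irreducible curve on $\Km(J)$ of degree less than $d$ has its class in the generic rank $17$ lattice $\{c\mid c^-\in\Z u\}$.
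\end{thm}

\begin{proof}
Put $n=\lceil\delta/2\rceil$. By hypothesis and \eqref{eq:humbert}, every $v'\in V$ outside $\Z u$ has $n(v')\ge n$. If $v'$ is primitive, then $d(\Delta(v'))\ge d$ by \eqref{eq:d2}. The last assertion now follows from Lemma~\ref{Lower}.

Let $J\in H_\delta$, and choose $v\in V$ primitive modulo $u$ with $\delta(v)=\delta$. Adding $u$ to $v$ changes $\qf{v,u}$ by $-2$, so we may assume $|\qf{v,u}|\le1$. Then $n(v)=n$. The vector $v$ is primitive. It is ordinary, because otherwise $v-u\in2V$, against primitivity modulo $u$. So $\Delta(v)=\Delta$. Proposition~\ref{Exist} with $V'=\Z u$, together with Lemma~\ref{Types}, gives the curve.

Conversely, let $C$ be a lift of such a curve. The class $\gamma(C^-)$ is ordinary, so $C^-\notin\Z u$. By \eqref{eq:norm} and \eqref{eq:humbert},
\[
0<\delta(C^-)\le2n(C^-)\le2n .
\]
If $\delta$ is even, then $2n=\delta$. If $\delta$ is odd, then $2n=\delta+1\equiv2\bmod4$, which is not a value of the form. In both cases $\delta(C^-)\le\delta$. So $J$ lies on some $H_{\delta'}$ with $\delta'\le\delta$, and the hypothesis forces $\delta'=\delta$.
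\end{proof}

For $\delta=5$ this is Humbert's conic. Types with all $m_{ij}\le1$ give discriminants in the two non-square series of \cite{BW}. The remaining discriminants are reached by allowing multiple points at up to four nodes, as in Lemma~\ref{Types}.

\subsection{The Kuga--Satake Variety}\label{ss:question}

When $\Delta$ is a sum of two squares, the Kuga--Satake variety of $T(X_\Delta)$ is isogenous to $B^4$ for an Abelian surface $B$ \cite[\S4.3]{LPS}. The authors of \cite{LPS} ask whether $\Km(B)$ and $X_\Delta$ are related.

\begin{prop}
\begin{enumerate}
\item $X_\Delta$ is a Kummer surface if and only if every prime factor of $\Delta$ is congruent to $1$ modulo $4$.
\item $X_\Delta$ has a dominant rational map to a Kummer surface if and only if $\Delta$ is a sum of two squares. In that case it has one to $\Km(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A K3 surface of Picard number $17$ is Kummer exactly when its transcendental lattice is $U(2)^2\perp\qf{-4k}$ for some $k$ \cite[Cor.~4.4]{Mo1}. Suppose this holds for $v^\perp(2)$. Then $v^\perp$ is even, so $\Delta$ is odd by Theorem~\ref{Lattices}, and $k=\Delta$. The discriminant bilinear form of $v^\perp$ takes the value $1/(2\Delta)$ on a generator. That of $U^2\perp\qf{-2\Delta}$ takes the value $-1/(2\Delta)$. So $-1$ is a square modulo $2\Delta$, which gives the condition on the primes.

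Conversely, this condition gives $\Delta=a^2+b^2$ with $a,b$ coprime and of opposite parity. Then $v=(0,0,0,0,a+b,a-b)$ is primitive with invariant $\Delta$, and $v^\perp=U^2\perp\qf{-2\Delta}$.

(2) By \cite[\S3]{Ma}, a projective K3 surface dominates a Kummer surface exactly when its rational transcendental space embeds isometrically in $U^3\otimes\Q$. For a space of rank five this means that the Witt index is two. By Witt cancellation, $T(X_\Delta)\otimes\Q\cong U\perp\qf\Delta\perp\qf{-2}^2$. This has Witt index two exactly when $\Delta$ is a sum of two squares.

Suppose that $X_\Delta$ dominates $\Km(B')$. Then the rational transcendental Hodge structures of $X_\Delta$ and $B'$ agree up to scaling the form. So their Kuga--Satake varieties are isogenous. That of $T(B')$ is isogenous to $(B')^4$ by \cite{Mo2}. Hence $B'$ is isogenous to $B$, and $\Km(B')$ dominates $\Km(B)$.
\end{proof}

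\end{document}
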